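\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title[Optimal normal scalar curvature inequalities]{\textbf{Optimal normal scalar curvature inequalities on the focal submanifolds of isoparametric hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ge, Tang and Yan bounded the normal scalar curvature $\rho^\perp$ on the focal submanifolds of isoparametric hypersurfaces with four principal curvatures. This paper finds the optimal upper and lower bounds for the OT-FKM type, for every value of the multiplicity $m_1$. The gap between the two bounds does not depend on $m_2$. For $m_1\geq18$ the points reaching the upper bound are determined. The main step is to find the largest possible length of the $4$-form of a unit spinor, in every dimension.
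\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A hypersurface in a unit sphere is \emph{isoparametric} if its principal curvatures are constant. Its parallel family ends in two connected minimal submanifolds $M_+$ and $M_-$, the \emph{focal submanifolds}. Suppose that there are $g=4$ distinct principal curvatures, with multiplicities $(m_1,m_2)$. By the classification (cf.\ \cite{CCJ07}, \cite{Chi20}), the family is of OT-FKM type, apart from two homogeneous families with multiplicities $(2,2)$ and $(4,5)$.

We recall the construction from \cite{FKM81}. Let $P_0,\dots,P_m$ be a symmetric Clifford system on $\R^{2l}$, that is, a set of anticommuting symmetric involutions. Then $l=k\delta(m)$, where $2\delta(m)$ is the dimension of an irreducible system. The multiplicities are $(m_1,m_2)=(m,l-m-1)$, and
\[
M_+=\Big\{x\in S^{2l-1}:\sum_a\ip{P_ax}{x}^2=0\Big\},\qquad
M_-=\Big\{x\in S^{2l-1}:\sum_a\ip{P_ax}{x}^2=1\Big\}.
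\]
The family is \emph{definite} if $P_0\cdots P_m=\pm Id$, which requires $m\equiv0\pmod4$.

Let $S_\alpha$ be the shape operators in the directions of an orthonormal normal basis. The \emph{normal scalar curvature} is $\rho^\perp=\sum_{\alpha,\gamma}\|[S_\alpha,S_\gamma]\|^2$. Ge, Tang and Yan sharpened the DDVV inequality on focal submanifolds as follows.

\medskip
\noindent\textbf{Theorem (\cite{GTY}).} \textit{On $M_+$, and on $M_-$ after exchanging $m_1$ and $m_2$,}
\begin{equation}\label{old}
2m_1m_2(m_1+1)\leq\rho^\perp\leq8m_1m_2(m_1+1).
\end{equation}

They also gave a second lower bound, and they determined all three equality sets. These consist of the points with Condition A, with parallel second fundamental form, and with the Einstein condition. All three sets are empty once $m\geq9$. So one is led to ask for the true bounds. Since $\rho^\perp$ is constant in the homogeneous cases, the question concerns the OT-FKM type only.

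To state the answer, put
\begin{align*}
L_+&=8m_1m_2(m_1+1)-6m_1(m_1^2-1),\\
L_-&=2m_1m_2(m_2+1)+6m_1(m_1-1)(m_2-m_1+3),
\end{align*}
and define $\beta(N)$ by Table \ref{tab}.

\begin{table}[htb]
\caption{The numbers $\beta(N)$}\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
$N$&$7$&$8,\ 9,\ 10,\ 11$&others\\
\hline
$\beta(N)$&$7$&$14$&$\binom{\lfloor N/2\rfloor}{2}$\\
\hline
\end{tabular}
\end{table}

We say that $x$ satisfies \emph{Condition $G_n$} if the span of the given Clifford system contains a Clifford system $Q_1,\dots,Q_{2n}$ with
\[
Q_1Q_2x=Q_3Q_4x=\dots=Q_{2n-1}Q_{2n}x.
\]

\begin{thm}\label{main}
Let $M_\pm$ be the focal submanifolds of a family of OT-FKM type, and put $N_+=m+1$, $N_-=m$. Then
\begin{equation}\label{new}
L_\pm\ \leq\ \rho^\perp\ \leq\ L_\pm+144\,\beta(N_\pm)\qquad\text{on }M_\pm.
\end{equation}
The sets $C_U$ and $C_L$ of points reaching the upper and the lower bound have the following properties.
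\begin{itemize}
\item[(1)] $C_U\neq\emptyset$ on every $M_-$. Also $C_U\neq\emptyset$ on every $M_+$ which is not definite and has $(m_1,m_2)\neq(9,6),(10,21)$.
\item[(2)] If $N_\pm\geq18$, then $C_U$ is the set of points of $M_\pm$ satisfying Condition $G_n$, where $n=\lfloor N_\pm/2\rfloor$.
\item[(3)] $C_L$ is the set of points $x$ at which the vectors $P_aP_bx$, $a<b$, are orthonormal. It is nonempty whenever $m\geq37$ or $k\geq4\delta(m)$, except on the definite $M_-$ with $m=4$, where $C_U=M_-$.
\end{itemize}
\end{thm}

\begin{rem}
For every $m$, each of the four bounds in \eqref{new} is attained in infinitely many families. For $m\geq37$, the range of $\rho^\perp$ is the whole interval \eqref{new} on every $M_-$ and on every $M_+$ which is not definite.

On $M_+$, the upper bound in \eqref{old} equals $L_++6m(m^2-1)$. It exceeds the one in \eqref{new} unless $m=1,3,7$. On $M_-$, the ratio of the old upper bound to the new one tends to $4$ as $m_2\to\infty$. The intervals in \eqref{old} have lengths at least exponential in $m$, while those in \eqref{new} have length about $18m^2$.
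\end{rem}

\begin{rem}\label{rem2}
Theorem \ref{main} does not give the maximum on the $M_+$ excluded in (1), nor the minimum in the finitely many families with $m\leq36$ and $k<4\delta(m)$. On a definite $M_+$ with $m=2n\geq20$, we show that the maximum is strictly below the upper bound in \eqref{new}, by at most $144(3n-13)$.
\end{rem}

Theorem \ref{main} rests on an algebraic result. For a symmetric Clifford system $P_1,\dots,P_N$ on a Euclidean space $E$, define
\begin{equation}\label{defq}
q(x)=\sum_{a<b<c<d}\ip{P_aP_bP_cP_dx}{x}^2 .
\end{equation}

\begin{thm}\label{alg}
The maximum of $q$ on the unit sphere of $E$ is $\beta(N)$. If $N\geq18$, it is attained exactly at the points satisfying Condition $G_{\lfloor N/2\rfloor}$.
\end{thm}

For even $N\geq12$, the value of this maximum is due to Hastings and O'Donnell \cite{HO22}. They state it as an eigenvalue bound for quartic fermionic Hamiltonians, and prove it with the Lov\'asz theta function. For $N=2n+1$, adding one matrix to the system and applying their theorem gives only $\binom{n+1}2$. As far as we know, the odd case and the description of the maximum points are new. Every family needs the odd case, because one of $N_+$ and $N_-$ is odd. Our proof does not use \cite{HO22}: it treats odd $N$ and deduces the even case.

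Section \ref{sec2} expresses $\rho^\perp$ in terms of $q$. Theorem \ref{alg} is proved in Sections \ref{sec3} and \ref{sec4}. The former shows that a maximum point satisfies Condition $G_n$ as soon as a certain Gram matrix has a large eigenvalue, and finds this eigenvalue for odd $N\geq23$. The latter handles smaller $N$, mainly through an identity in dimension $24$. Section \ref{sec5} treats the sets $C_U$ and $C_L$.

\section{Reduction of the normal scalar curvature inequalities}\label{sec2}

In this section $q$ is the function \eqref{defq} of the system $P_0,\dots,P_m$. It does not depend on the choice of an orthonormal basis in the span of the system.

\begin{prop}\label{reduce}
On $M_\pm$ we have $\rho^\perp=L_\pm+144\,q$.
\end{prop}

\begin{proof}
We start from the identity
\begin{equation}\label{gty}
\rho^\perp=6\Big\|\sum_\alpha S_\alpha^2\Big\|^2-4m_2(m_1+1)(m_1+3)
\end{equation}
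of \cite[Section 2]{GTY}. It holds on $M_+$, and on $M_-$ after exchanging $m_1$ and $m_2$. Each $S_\alpha$ has eigenvalues $0,\pm1$, so $S_\alpha^2$ is the projection onto $(\ker S_\alpha)^\perp$. We take the kernels from \cite{FKM81}; see also \cite[Section 3]{GTY} and the Ricci formula in \cite{QTY13}. Write $\pi(v)$ for the projection onto a unit vector $v$.

On $M_+$, the normal basis is $\{P_\alpha x\}$, and $\ker S_\alpha$ has the orthonormal basis $\{P_\alpha P_\gamma x:\gamma\neq\alpha\}$. Hence
\[
\sum_\alpha S_\alpha^2=(m+1)Id-2\Pi,\qquad\Pi=\sum_{a<b}\pi(P_aP_bx).
\]
The product $\ip{P_aP_bx}{P_cP_dx}$ vanishes if the two pairs share exactly one index. It equals $-\ip{P_aP_bP_cP_dx}{x}$ if they are disjoint. Thus $\tr\Pi=\binom{m+1}2$ and $\tr\Pi^2=\binom{m+1}2+6q$, which gives
\[
\Big\|\sum_\alpha S_\alpha^2\Big\|^2=(m+1)^2(m+2m_2)-4m\binom{m+1}2+24q.
\]

For $x\in M_-$, choose an orthonormal basis $Q_0,\dots,Q_m$ of the span with $Q_0x=x$. The terms of $q(x)$ containing $Q_0$ vanish, since $Q_aQ_bQ_c$ is skew. So
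\begin{equation}\label{qminus}
q(x)\text{ is also the value of \eqref{defq} for the system }Q_1,\dots,Q_m.
\end{equation}
Let $E_\pm(Q_0)$ be the eigenspaces of $Q_0$. An orthonormal normal basis $\eta_0,\dots,\eta_{m_2}$ completes $Q_1x,\dots,Q_mx$ to an orthonormal basis of $E_-(Q_0)$, and
\[
S_\alpha^2=\sum_{a=1}^m\big(\pi(Q_ax)+\pi(Q_a\eta_\alpha)\big).
\]
Each $Q_a$ with $a\geq1$ carries that basis to one of $E_+(Q_0)$. Therefore $\sum S_\alpha^2$ equals $(m_2+1)Id$ on the span of $Q_1x,\dots,Q_mx$. On $E_+(Q_0)\cap x^\perp$ it equals $m\,Id-2\sum_{1\leq a<b}\pi(Q_aQ_bx)$. Consequently
\[
\Big\|\sum_\alpha S_\alpha^2\Big\|^2=m(m_2+1)^2+m^2(m+m_2)-4(m-1)\binom m2+24q.
\]
Substituting the two norms into \eqref{gty} finishes the proof.
\end{proof}

By Proposition \ref{reduce} and \eqref{qminus}, the inequalities \eqref{new} follow from Theorem \ref{alg}.

\section{The $4$-form of a Clifford system}\label{sec3}

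\subsection{Preliminaries}
Let $P_1,\dots,P_N$ act on $E$, and let $x$ be a unit vector. For $S\subset\{1,\dots,N\}$, let $P_S$ be the product of the $P_a$, $a\in S$, in increasing order. Let $e_S$ be the corresponding element of the standard orthonormal basis of $\Lambda\R^N$. For $\eta=\sum\eta_Se_S$ put $\hat\eta=\sum\eta_SP_S$. Define
\[
\omega=\omega(x)=\sum_{|S|=4}\omega_Se_S,\qquad\omega_S=\ip{P_Sx}{x},
\]
so that $q=|\omega|^2$. These constructions are compatible with orthogonal changes of basis in $\R^N$.

The matrix $P_S$ is symmetric for $|S|\equiv0,1$ and skew for $|S|\equiv2,3\pmod4$. If $|T|$ is even, then $P_SP_T=(-1)^{|S\cap T|}P_TP_S$. For such $T$,
\begin{equation}\label{vanish}
P_Tx=\pm x\ \text{ and }\ |S\cap T|\text{ odd}\quad\Longrightarrow\quad\ip{P_Sx}{x}=0.
\end{equation}

A \emph{doubly even code} is a collection $\mathcal C$ of index sets, called words, which is closed under symmetric difference and has all sizes divisible by $4$. The $P_T$, $T\in\mathcal C$, are commuting symmetric involutions. We call their joint eigenspaces the \emph{eigenspaces of $\mathcal C$}. At a unit vector of such a space, $q$ is at least the number of words of size $4$. Three codes will be used:
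\begin{itemize}
\item $\mathcal D_{2n}$, generated by the $\binom n2$ unions of two of the pairs $\{2j-1,2j\}$, $j\leq n$;
\item the extended Hamming code $\mathcal H_8$, which is self-dual and has $14$ words of size $4$;
\item its subcode $\mathcal H_7$ of words avoiding one index, which has $7$ words of size $4$.
\end{itemize}
They show that
\begin{equation}\label{easy}
\max_{|x|=1}q\geq\beta(N).
\end{equation}

\begin{lem}\label{module}
Suppose $4\nmid N$. Let $W\subset E$ be a nonzero subspace invariant under all $P_aP_b$. Then the maximum of $q$ on the unit sphere of $W$, and the set of forms $\omega(x)$ at the maximum points, depend only on $N$.
\end{lem}

\begin{proof}
The even Clifford algebra is simple when $4\nmid N$. So $W$ is an orthogonal sum of copies of one irreducible module, whose invariant inner product is unique up to scale. If $x_j$ are the nonzero components of $x$, then $\omega(x)=\sum|x_j|^2\,\omega(x_j/|x_j|)$. The lemma follows from the strict convexity of $|\cdot|^2$.
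\end{proof}

Define a symmetric operator $A$ on $\Lambda^2\R^N$ by $A_{ab,cd}=-\omega_{abcd}$. As in Section \ref{sec2},
\begin{equation}\label{gram}
|\hat\xi x|^2=\ip{(Id+A)\xi}{\xi},\qquad\tr A=0,\qquad\tr A^2=6q.
\end{equation}
Let $\mu=\mu(x)$ be the largest eigenvalue of $Id+A$. For a unit vector $y\perp x$, put
\[
\Gamma(y)=\sum_{a<b}\ip{P_aP_bx}{y}\,e_a\wedge e_b .
\]
With $n=\lfloor N/2\rfloor$, let $\mathcal K$ be the $O(N)$-orbit of $\sum_{j=1}^ne_{2j-1}\wedge e_{2j}$.

\begin{lem}\label{gamma}
The skew matrix $\Gamma(y)$ has operator norm at most $1$. In particular, restriction to a hyperplane lowers $|\Gamma(y)|^2$ by at most $1$. Moreover,
\[
\mu=\max_y|\Gamma(y)|^2\leq\max_{\Omega\in\mathcal K}|\hat\Omega x|\leq n .
\]
\end{lem}

\begin{proof}
The entries of $\Gamma(y)$ are the inner products of the orthonormal systems $\{P_ay\}$ and $\{P_bx\}$, which gives the norm bound. Since $\ip{\Gamma(y)}{\xi}=\ip{\hat\xi x}{y}$ and $\hat\xi x\perp x$, we have $\mu=\max|\Gamma(y)|^2$. In a suitable basis $\Gamma(y)=\sum\lambda_je_{2j-1}\wedge e_{2j}$ with $0\leq\lambda_j\leq1$. The corresponding $\Omega$ satisfies $n\geq|\hat\Omega x|\geq\ip{\Gamma(y)}{\Omega}=\sum\lambda_j\geq|\Gamma(y)|^2$.
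\end{proof}

\subsection{Maximum points with a large eigenvalue}
The next proof tests an eigenvalue equation on a vector satisfying Condition $G_n$. Parekh \cite{Par26} makes a related comparison of an eigenvector with a Gaussian state, and also works with the matrix $Id+A$.

\begin{prop}\label{rigid}
Let $N=2n+1$ with $n\geq9$. Let $x$ be a maximum point of $q$ on the unit sphere of $E$, and suppose $\mu(x)>n-2$. Then, in a suitable orthonormal basis,
\begin{equation}\label{kappa}
\omega(x)=\kappa:=-\sum_{1\leq j<h\leq n}e_{2j-1}\wedge e_{2j}\wedge e_{2h-1}\wedge e_{2h}.
\end{equation}
\end{prop}

\begin{proof}
Write $\beta=\binom n2=|\kappa|^2$. We have $q\geq\beta$ by \eqref{easy}, and the Lagrange condition reads $\hat\omega x=qx$. Choose the basis so that $\Omega=\sum e_{2j-1}\wedge e_{2j}$ maximizes $|\hat\Omega x|$ on $\mathcal K$. By \eqref{gram}, the first variation gives $[A\Omega,\Omega]=0$ as skew matrices.

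The operators $J_j=P_{2j-1}P_{2j}$ are commuting complex structures, and $-\hat\Omega^2=n+2\hat\kappa$. For $0\leq h\leq n/2$, let $E_h$ be the eigenspace of $-\hat\Omega^2$ with eigenvalue $(n-2h)^2$. Let $x_h$ be the component of $x$ in $E_h$, and put $p_h=|x_h|^2$. Then
\[
d:=\beta-\ip{\omega}{\kappa}=\tfrac12\big(n^2-|\hat\Omega x|^2\big)=\sum_h2h(n-h)p_h .
\]
Lemma \ref{gamma} gives $d<2(n-1)$. Since $2h(n-h)-2(n-1)=2(h-1)(n-h-1)$ and $n\geq9$, we also have
\begin{equation}\label{gap}
d\geq2(n-1)(1-p_0)+20p_3+24p_4 .
\end{equation}
In particular $p_0>0$.

Next we compute $\hat\omega x_0$. In $E\otimes\C$, write $x_0=u+\bar u$ with $J_ju=iu$ for all $j$. Then $|u|^2=p_0/2$. Put $f_j=(e_{2j-1}+ie_{2j})/\sqrt2$. On the space where $J_j=i$, the forms $f_j$, $\bar f_j$ and $f_j\wedge\bar f_j$ act as $0$, $\sqrt2P_{2j-1}$ and $1$, respectively. Expand $\omega$ in the unitary basis of wedge products of the $f_j$, $\bar f_j$ and $e_N$. The monomials act on $u$ as follows.
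\begin{itemize}
\item A monomial containing some $f_j$ without $\bar f_j$ annihilates $u$.
\item The monomials made of two pairs $f_j\wedge\bar f_j$ contribute $\ip{\omega}{\kappa}u$ in total.
\item Let $\zeta=\bar f_a\wedge\bar f_b$ or $\zeta=\bar f_a\wedge e_N$. The monomials $f_j\wedge\bar f_j\wedge\zeta$ contribute $\hat\zeta u$ times the sum of their coefficients. Up to a constant factor, this sum is the coefficient of $\zeta$ in $A\Omega$. It vanishes, because a $2$-form commuting with $\Omega$ is a combination of the $f_a\wedge\bar f_b$.
\end{itemize}
The remaining monomials are $e_N\wedge\bar f_S$ with $|S|=3$ and $\bar f_S$ with $|S|=4$. Call their coefficients $z_S$. As $\omega$ is real, the conjugate monomials have the conjugate coefficients. Hence
\[
z:=2\sum_S|z_S|^2\leq q-\frac{(\beta-d)^2}{\beta}\leq2(q-\beta+d).
\]
The monomial indexed by $S$ sends $u$ to a vector of squared length $2^{|S|}|u|^2$, on which $J_j=-i$ exactly for $j\in S$. Since $n\geq9$, these vectors and their conjugates are mutually orthogonal. Therefore
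\[
\hat\omega x_0=(\beta-d)x_0+w_3+w_4,\qquad w_h\in E_h,\qquad\tfrac14|w_3|^2+\tfrac18|w_4|^2=p_0z .
\]
Take the inner product with $x$ and use $\hat\omega x=qx$. By the Cauchy--Schwarz inequality,
\[
p_0^2(q-\beta+d)^2\leq p_0z(4p_3+8p_4),
\]
and so $p_0(q-\beta+d)\leq8p_3+16p_4$. Now \eqref{gap} yields
\[
d\geq d(1-p_0)+\tfrac32p_0(q-\beta+d).
\]
This forces $d=0$ and $q=\beta$. Thus $|\omega-\kappa|^2=q-\beta+2d=0$.
\end{proof}

\subsection{The large eigenvalue for odd $N\geq23$}
Let $\iota_a$ be the contraction with $e_a$, and put
\[
R_{ab}=\ip{\iota_a\omega}{\iota_b\omega},\qquad\tau=\tr A^3,\qquad\theta_1=\tr R^2,\qquad\theta_2=\tr A^4 .
\]

\begin{lem}\label{cubic}
$16q^2/N\leq\theta_1\leq4q+2\tau$.
\end{lem}

\begin{proof}
The first inequality holds because $\tr R=4q$. For the second, put $v_S=\omega_SP_Sx$ and $Y=\sum_{|S\cap T|=2}\ip{v_S}{v_T}$. Since $v_S\perp v_T$ when $|S\cap T|$ is odd,
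\[
\sum_a\Big|\sum_{S\ni a}v_S\Big|^2=4q+2Y,\qquad\sum_{a<b}\Big|\sum_{S\ni a,b}v_S\Big|^2=6q+Y.
\]
By \eqref{gram}, the second sum is $\sum_{a<b}|\widehat{\iota_b\iota_a\omega}\,x|^2=\tr(A^2+A^3)$. So $Y=\tau$. The first sum is $\sum_a|\widehat{\iota_a\omega}\,x|^2$. It is at least $\theta_1$ by Bessel's inequality, since $\ip{\widehat{\iota_a\omega}\,x}{P_bx}=R_{ab}$.
\end{proof}

\begin{lem}\label{quartic}
If $N\geq8$ and $q\neq0$, then
\[
2(N-16)\theta_2\geq(N-8)\frac{\tau^2}{q}-\Big(3(N-4)+\frac{108}{N-3}\Big)\theta_1+\frac{576\,q^2}{(N-2)(N-3)} .
\]
\end{lem}

\begin{proof}
We use the calculus of double forms (cf.\ \cite{Kul72}). On $\Lambda\R^N\otimes\Lambda\R^N$, consider the contraction $c=\sum\iota_a\otimes\iota_a$ and the Bianchi map $F=\sum\iota_a\otimes\iota_a^*$. On $\Lambda^p\otimes\Lambda^{p'}$ they satisfy
\[
[c,c^*]=N-p-p',\qquad[F^*,F]=p-p',\qquad[c,F]=[c,F^*]=0 .
\]
So they generate two commuting actions of $\mathfrak{sl}_2$. We need two standard consequences.

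First, for $U\in\Lambda^3\otimes\Lambda^3$,
\begin{equation}\label{weyl}
|U|^2-\frac{|cU|^2}{N-4}+\frac{|c^2U|^2}{2(N-4)(N-3)}-\frac{|c^3U|^2}{6(N-4)(N-3)(N-2)}\geq0 .
\end{equation}
Indeed, the left side is the squared length of the component of $U$ in $\ker c$. This is checked on each orthogonal summand $(c^*)^j(\ker c)$, on which $c^*c=j(N-5+j)$.

Second, $F^*F$ has eigenvalues $j(j+1)$, $0\leq j\leq p$, on $\Lambda^p\otimes\Lambda^p$. Exchanging the two factors acts on the corresponding eigenspaces by $(-1)^j$. So for a symmetric $U$ with $p\leq3$, the projection onto $\ker F$ is $U_0=U-\frac16F^*FU$, and $|U_0|^2=|U|^2-\frac16|FU|^2$. This projection commutes with $c$ and is the identity for $p\leq1$. For $p=2$, the eigenspace with eigenvalue $6$ consists of the totally skew tensors.

Let $B=\sum_a\iota_a\omega\otimes\iota_a\omega$. Then
\[
|B|^2=\theta_1,\qquad cB=2A^2,\qquad c^2B=6R,\qquad c^3B=24q .
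\]
For any $U\in\Lambda^p\otimes\Lambda^p$,
\[
|FU|^2=p|U|^2-\sum_{a,b}\ip{(\iota_a\otimes\iota_b)U}{(\iota_b\otimes\iota_a)U}.
\]
For both $U=B$ and $U=A^2$, the last sum equals $\sum_{a,b,r,s}(A^2)_{ar,bs}(A^2)_{br,as}$. With $\theta_3=|F(A^2)|^2$, it follows that $|FB|^2=3\theta_1-2\theta_2+\theta_3$. Hence
\begin{align*}
|B_0|^2&=\tfrac16(3\theta_1+2\theta_2-\theta_3),&|cB_0|^2&=4\theta_2-\tfrac23\theta_3,\\
|c^2B_0|^2&=36\theta_1,&|c^3B_0|^2&=576q^2 .
\end{align*}
Inserting $U=B_0$ in \eqref{weyl} gives the asserted inequality with $\theta_3$ in place of $\tau^2/q$. Finally, $A$ is totally skew, and the totally skew part of $A^2$ has squared length $\theta_3/6$. Thus $\tau^2=\ip{A^2}{A}^2\leq q\theta_3$.
\end{proof}

\begin{prop}\label{large}
Let $N=2n+1$ with $n\geq11$. If $q(x)\geq\binom n2$, then $\mu(x)>n-2$.
\end{prop}

\begin{proof}
Write $\tau=2q\sigma$. Lemma \ref{cubic} gives $\theta_1\leq4q(1+\sigma)$ and $\sigma\geq4q/N-1$. Hence
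\[
\sigma=n-\frac52+s,\qquad s\geq\frac3{4n+2}.
\]
Dividing the inequality of Lemma \ref{quartic} by $4q$, we obtain
\begin{equation}\label{low}
(2n-15)\frac{\theta_2}{2q}\geq(2n-7)\sigma^2-\Big(6n-9+\frac{54}{n-1}\Big)(1+\sigma)+18 .
\end{equation}
Suppose $\mu\leq n-2$. Then the eigenvalues of $A$ lie in $[-1,n-3]$, so $(n-3-A)(A+1)(A-1)^2$ has nonnegative trace. By \eqref{gram}, this says
\[
\theta_2\leq\tau+6q+(n-3)\big(\tau-6q+n(2n+1)\big).
\]
As $2q\geq n(n-1)$, it follows that
\begin{equation}\label{up}
\frac{\theta_2}{2q}\leq(n-2)\sigma-n+9-\frac6{n-1}.
\end{equation}
Together, \eqref{low} and \eqref{up} give
\[
\Big(3n^2-45n+\frac{515}4-\frac{51}{n-1}\Big)+\Big(2n^2-11n+14-\frac{54}{n-1}\Big)s+(2n-7)s^2\leq0 .
\]
For $n\geq12$, all three coefficients are positive. For $n=11$, the left side is at least $-\frac{167}{20}+\frac{648}5\cdot\frac3{46}=\frac{47}{460}$. Both cases are contradictory.
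\end{proof}

\section{The $4$-form in low dimensions}\label{sec4}

\subsection{An identity in dimension $24$}
Let $N=2n+1$, and let $\gamma_1,\dots,\gamma_N$ be anticommuting Hermitian involutions on $\C^{2^n}$. The involutions $G_a=\gamma_a\otimes\gamma_a$ commute. Put $K=\sum G_a$. This operator is familiar from the theory of Gaussian states \cite{Bra05}, and its fourth moment is related to $q$ in \cite{HTS26}.

We have $\sum_{|S|=j}\gamma_S\otimes\gamma_S=\phi_j(K)$, where $\phi_0=1$, $\phi_1=t$ and
\begin{equation}\label{rec}
(j+1)\phi_{j+1}=t\phi_j-(N-j+1)\phi_{j-1}.
\end{equation}
In particular $24\phi_4=t^4-(6N-8)t^2+3N(N-2)$. For a unit vector $x$, write
\[
[\phi]=\ip{\phi(K)(x\otimes x)}{x\otimes x},\qquad\text{so that}\qquad[\phi_j]=\sum_{|S|=j}\ip{\gamma_Sx}{x}^2 .
\]
The following is a form of the classical Fierz identity.

\begin{lem}\label{fierz}
The eigenvalues of $K$ on symmetric tensors are integers in $[-N,N]$ congruent to $1$ modulo $8$.
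\end{lem}

\begin{proof}
The $\gamma_S$ with $|S|$ even form an orthogonal basis of the matrix algebra. So the exchange of the two factors is
\[
2^{-n}\sum_{|S|\text{ even}}\gamma_S\otimes\gamma_S^*=2^{-n-1}\Big(\prod_a(1+iG_a)+\prod_a(1-iG_a)\Big)=\sqrt2\cos\frac{\pi K}4 .
\]
Hence $K\equiv\pm1\pmod8$ on symmetric tensors. The product $\gamma_1\cdots\gamma_N$ is a scalar with square $(-1)^n$. Thus $\prod G_a=(-1)^n$, which gives $K\equiv1\pmod4$.
\end{proof}

Now let $P_1,\dots,P_{24}$ be the irreducible symmetric Clifford system on $\R^{4096}$. Let $W$ be an eigenspace of $P_1\cdots P_{24}$; it has dimension $2^{11}$. For a unit vector $x\in W$, let $q_N$ be the sum of $\omega_S^2$ over $S\subset\{1,\dots,N\}$. The next lemma is a spinor analogue of Koch's condition for codes of length $24$, which goes back to Venkov's for lattices (cf.\ \cite{EK10}).

\begin{lem}\label{koch}
For a unit vector $x\in W$, the number $r=\sum_{S\ni a}\omega_S^2$ does not depend on $a$.
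\end{lem}

\begin{proof}
We show that the sum equals $q_{24}/6$. By relabelling, we may take $a=24$. Apply Lemma \ref{fierz} to $\gamma_b=iP_bP_{24}$, $b\leq23$, on $W\otimes\C$. The possible eigenvalues are $1,-7,9,-15,17,-23$. They are the roots of
\begin{multline*}
(t^2+6t-7)(t^2+6t-135)(t^2+6t-391)\\
=720\,(\phi_6+3\phi_5-4\phi_4-20\phi_3+7\phi_2+77\phi_1),
\end{multline*}
where the expansion follows from \eqref{rec} with $N=23$. For $|S|=1,2,5,6$, the matrix $\gamma_S$ is a multiple of a real skew matrix. Since $x$ is real, $[\phi_j]=0$ for these four values of $j$. Moreover $[\phi_3]=-r$ and $[\phi_4]=q_{24}-r$. Hence $q_{24}=6r$.
\end{proof}

Let $W'\subset W$ be an eigenspace of $\mathcal H_8$, placed on the last eight indices. For $x\in W'$, it follows from \eqref{vanish} that $\omega_S=0$ unless $S$ is a word or avoids these indices. Each of the eight indices lies in seven words of size $4$. So $r=7$ on $W'$, and Lemma \ref{koch} holds there for the first $16$ matrices alone.

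Take $D=24$ on $W$, or $D=16$ on $W'$. For $N<D$, let $s_j$ be the sum of $\omega_S^2$ over the sets $S\subset\{1,\dots,D\}$ with exactly $j$ elements larger than $N$. Then
\begin{equation}\label{count}
\sum_jjs_j=(D-N)r,\qquad q_N=\Big(N-\frac{3D}4\Big)r+s_2+2s_3+3s_4 .
\end{equation}
The second formula follows from the first, since $\sum s_j=Dr/4$ and $q_N=s_0$.

We record the case $N=D-5$. Let $T$ consist of the last four of the $D$ indices, and suppose $P_Tx=\pm x$. Let $I_1,I_2,I_3$ be the products of two of $P_{D-2},P_{D-1},P_D$. Using the first $D-4$ matrices, put
\[
\Gamma_\alpha=\Gamma(I_\alpha x),\qquad b=\sum_\alpha|\Gamma_\alpha|^2,\qquad t_\alpha=|\iota_{D-4}\Gamma_\alpha|^2\leq1,\qquad t=\sum_\alpha t_\alpha .
\]
Here $\omega_S=0$ when $|S\cap T|$ is odd. When $|S\cap T|=2$, replacing $S\cap T$ by its complement in $T$ does not change $\omega_S^2$. So $s_2=2(b-t)$, $s_3=2t$ and $s_4=1$. Computing $r$ at the index $D$ and using \eqref{count}, we get
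\begin{equation}\label{five}
r=1+b,\qquad q_{D-5}=\Big(\frac D4-3\Big)r+1+2t .
\end{equation}

\subsection{The cases $N\leq17$}
Any system can be extended by one matrix. On $E\oplus E$, take the matrices $P_a\oplus(-P_a)$ together with the exchange of the summands. At $(x,0)$, the old coefficients $\omega_S$ are unchanged. So an upper bound for $N+1$ is also one for $N$.

\begin{prop}\label{small}
If $N\leq17$, then $q\leq\beta(N)$ on the unit sphere.
\end{prop}

\begin{proof}
There is nothing to prove for $N\leq3$. By the extension above, it suffices to treat $N=5,6,7,11,13,15,17$. By Lemma \ref{module}, one invariant subspace is enough in each case.

For $N=5,7,13$, take $P_a=\gamma_a$ on $\C^{2^n}$, regarded as a real space. Then $q=[\phi_4]$, and $v:=[\phi_1]=\sum\ip{P_ax}{x}^2$ lies in $[0,1]$. On the eigenvalues allowed by Lemma \ref{fierz}, $\phi_4$ agrees with $1$, with $7-4\phi_1$ and with $10+5\phi_1$, respectively. Hence $q=1$, $q=7-4v$ and $q=10+5v$, respectively.

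For $N=6$, use an eigenspace of $\gamma_7$ in the case $N=7$. There $v=1$, so $q\leq3$.

For $N=15$, formula \eqref{count} gives $q_{15}=21$ on $W'$.

For $N=11$, formula \eqref{five} gives $q_{11}=8+2t\leq14$ on an eigenspace of $P_T$ in $W'$.

For $N=17$, take an eigenspace in $W$ of $\mathcal H_7$, placed on the set $U$ of the last seven indices. If $\omega_S\neq0$, then $S\cap U$ lies in the dual code by \eqref{vanish}. So it is empty, or one of the seven words of size $4$, or one of their seven complements in $U$. Thus $s_1=s_2=0$ and $s_4=7$. The $P_S$ with $S$ containing a fixed triple anticommute, so their $\omega_S^2$ add up to at most $1$. Hence $s_3\leq7$. By \eqref{count}, $7r=3s_3+28$ and $q_{17}=17+\frac{11}7s_3\leq28$.
\end{proof}

\subsection{The cases $N=19$ and $N=21$}

\begin{lem}\label{quat}
Let $P_1,\dots,P_M$ be a symmetric Clifford system with $M\geq12$. Let $I_1,I_2,I_3$ be anticommuting orthogonal complex structures which commute with every $P_a$. For a unit vector $x$, put $\Gamma_\alpha=\Gamma(I_\alpha x)$ and $b=\sum|\Gamma_\alpha|^2$. Then
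\[
(M-4)\,b\leq(M-12)\,\mu(x)+4M .
\]
\end{lem}

\begin{proof}
Define
\[
U_{\alpha a}=\sum_c(\Gamma_\alpha)_{ac}\,I_\alpha^{-1}P_aP_cx,\qquad V_\alpha=\frac12\sum_aU_{\alpha a}=I_\alpha^{-1}\hat\Gamma_\alpha x .
\]
Then $\ip{V_\alpha}{x}=|\Gamma_\alpha|^2$ and $\sum_a|U_{\alpha a}|^2=2|\Gamma_\alpha|^2$. Put $X=\sum|V_\alpha|^2$ and $Y=2\sum_{\alpha<\gamma}\ip{V_\alpha}{V_\gamma}$. We have $X\leq\mu b$ and $b^2\leq X+Y$.

Let $\alpha\neq\gamma$, and let $S,T$ be pairs of indices. The matrix $I_\alpha I_\gamma P_SP_T$ is skew unless $|S\cap T|=1$. It follows that $\ip{V_\alpha}{V_\gamma}=\sum_a\ip{U_{\alpha a}}{U_{\gamma a}}$. Therefore
\[
4b-Y=\sum_{\alpha<\gamma}\sum_a|U_{\alpha a}-U_{\gamma a}|^2\geq\frac4M\sum_{\alpha<\gamma}|V_\alpha-V_\gamma|^2=\frac4M(2X-Y).
\]
That is, $(M-4)Y\leq4Mb-8X$. Hence $(M-4)b^2\leq(M-12)X+4Mb$, and the lemma follows.
\end{proof}

\begin{prop}\label{odd}
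Let $N=2n+1\geq19$. At every maximum point of $q$, the form $\omega$ is given by \eqref{kappa} in a suitable orthonormal basis.
\end{prop}

\begin{proof}
For $N\geq23$, combine Propositions \ref{rigid} and \ref{large} with \eqref{easy}. For $N=19,21$, Lemma \ref{module} allows us to consider only the maximum points in one invariant subspace of $W$. By the same lemma, these are maximum points in $\R^{4096}$. By Proposition \ref{rigid}, it remains to prove $\mu>n-2$ at them. We write $\mu_M$ for the number $\mu$ of the first $M$ matrices.

\medskip\noindent\textbf{Case 1: $N=21$.}
Let $x$ maximize $q_{21}$ on $W$. The case $N=23$ gives $5r=q_{23}\leq55$. Also $s_3\leq1$, as all its sets contain one fixed triple. So
\[
45\leq q_{21}=3r+s_2+2s_3\leq35+s_2 .
\]
Apply Lemma \ref{quat} with $M=21$, taking for $I_\alpha$ the products of two of $P_{22},P_{23},P_{24}$. Then $b=s_2\geq10$, and $\mu_{21}\geq86/9>8$.

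\medskip\noindent\textbf{Case 2: $N=19$.}
Let $x$ maximize $q_{19}$ on an eigenspace of $P_{21}P_{22}P_{23}P_{24}$ in $W$. Since $q_{19}\geq36$, formula \eqref{five} gives
\begin{equation}\label{bt}
3b+2t\geq32 .
\end{equation}
Fix $\gamma\in\{1,2,3\}$. Rotate the basis of $\R^{19}$ so that $\iota_{20}\Gamma_\gamma$ is a multiple of $e_{19}$. Then $O=I_\gamma P_{19}P_{20}$ is a symmetric involution with $\ip{Ox}{x}^2=t_\gamma$. The components $x_\pm$ of $x$ in its eigenspaces satisfy $4|x_+|^2|x_-|^2=1-t_\gamma$.

For $\alpha\neq\gamma$ and $a<c\leq18$, the symmetric matrix $Z=I_\alpha P_aP_c$ anticommutes with $O$. If $t_\gamma=1$, then $\ip{Zx}{x}=0$. Otherwise
\[
\ip{Zx}{x}=2\ip{Zx_+}{x_-}=\sqrt{1-t_\gamma}\,\ip{Zx'}{x'},\qquad x'=\frac1{\sqrt2}\Big(\frac{x_+}{|x_+|}+\frac{x_-}{|x_-|}\Big).
\]
Apply Lemma \ref{quat} to $x'$ with $M=18$. Since $\mu_{18}(x')\leq9$, it gives $\sum_Z\ip{Zx'}{x'}^2\leq9$. By Lemma \ref{gamma}, restriction from $\R^{20}$ to $\R^{18}$ lowers each $|\Gamma_\alpha|^2$ by at most $2$. Hence
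\[
\sum_{\alpha\neq\gamma}|\Gamma_\alpha|^2\leq9(1-t_\gamma)+4 .
\]
Summing over $\gamma$ gives $2b\leq39-9t$. With \eqref{bt}, this yields $b\geq210/23>9$. Lemma \ref{quat} with $M=20$ now shows $\mu_{20}\geq2b-10>8$. By Lemma \ref{gamma}, $\mu_{19}\geq\mu_{20}-1>7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
For $N\leq17$, use \eqref{easy} and Proposition \ref{small}. For odd $N=2n+1\geq19$, Proposition \ref{odd} shows that the maximum is $\binom n2$ and that $\omega=\kappa$ at the maximum points.

For $N=2n\geq18$, extend the system by one matrix. This gives the same maximum. A maximum point of the original system is one of the extended system, and its form satisfies $\iota_{2n+1}\omega=0$. Hence the $2n$ vectors occurring in \eqref{kappa} span $\R^{2n}$.

Finally, $\omega=\kappa$ implies $\ip{J_jx}{J_hx}=1$ for all $j,h$, which is Condition $G_n$. Conversely, Condition $G_n$ makes $\binom n2$ coefficients of $\omega$ equal to $-1$, so that $q\geq\binom n2$.
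\end{proof}

\section{The sets $C_U$ and $C_L$}\label{sec5}

Part (2) of Theorem \ref{main} follows from Theorem \ref{alg}, Proposition \ref{reduce} and \eqref{qminus}. For the converse direction on $M_-$, note that Condition $G_n$ always gives $q\geq\binom n2$. It remains to prove parts (1) and (3).

\subsection{The set $C_U$}
Let $\mathcal C$ be one of the codes $\mathcal D_{2n}$, $\mathcal H_7$, $\mathcal H_8$ which has length at most $N_\pm$ and $\beta(N_\pm)$ words of size $4$. We need a point of $M_\pm$ in an eigenspace of $\mathcal C$.

For $M_-$, place $\mathcal C$ on the indices $1,\dots,m$. Its matrices preserve $E_+(P_0)$, and the unit sphere of $E_+(P_0)$ lies in $M_-$. So $C_U\neq\emptyset$.

For $M_+$, relabel the system as $P_1,\dots,P_N$ with $N=m+1$. We may assume $N\geq4$, since otherwise $q=0$. Let $V$ be an eigenspace of $\mathcal C$. By \eqref{vanish}, $\ip{P_ax}{x}=0$ on $V$ whenever $a$ lies in some word. The other $P_a$ preserve $V$. The products $P_S$ permute the eigenspaces of $\mathcal C$ transitively, because every character of $\mathcal C$ has the form $T\mapsto(-1)^{|S\cap T|}$. There are four cases.

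\medskip\noindent\textbf{(1) $N=7$, or $N$ even and $N\neq10$.}
Every index lies in a word, so every unit vector of $V$ is in $M_+$.

\medskip\noindent\textbf{(2) $N=2n+1\geq15$ with $n$ odd.}
The matrix $P_1P_3\cdots P_{2n-1}$ preserves $V$ and anticommutes with $P_N$. So $P_N$ has both eigenvalues on $V$, and some unit vector $x\in V$ has $\ip{P_Nx}{x}=0$.

\medskip\noindent\textbf{(3) $N\equiv1\pmod4$, not definite.}
The involution $P=P_1\cdots P_N$ commutes with all $P_S$ and is not $\pm Id$. Hence it has both eigenvalues on $V$. As $\{1,\dots,N-1\}$ is a word, $P_N=\pm P$ on $V$. We conclude as in case (2).

\medskip\noindent\textbf{(4) $N=10,11$ with $k\geq2$.}
Here $\mathcal C=\mathcal H_8$. Each eigenspace of $P_9$ in $V$ has dimension $l/16>N-9$. Choose unit vectors $x_\pm$ in these two eigenspaces with $x_-\perp P_ax_+$ for $10\leq a\leq N$. Then $(x_++x_-)/\sqrt2\in M_+$.

\medskip
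This proves part (1). To justify Remark \ref{rem2}, let the family be definite with $m=2n\geq20$. A point with Condition $G_n$ is an eigenvector of $Q_1\cdots Q_{2n}=\pm Q_{2n+1}$, where $Q_{2n+1}$ completes the basis. So it lies in $M_-$, and $C_U=\emptyset$ on $M_+$. On the other hand, every index lies in a word of $\mathcal D_{2n-6}\oplus\mathcal H_7$. The unit eigenvectors of this code therefore lie in $M_+$, and they have $q\geq\binom{n-3}2+7=\binom n2-(3n-13)$.

\subsection{The set $C_L$}
By Proposition \ref{reduce}, $C_L$ is the zero set of $q$. By \eqref{gram}, $q(x)=0$ means that the vectors $P_aP_bx$, $a<b$, are orthonormal.

\medskip\noindent\textbf{(1) The case $m\geq37$.}
There exist doubly even self-dual codes of lengths $24,40$ with minimum weight $8$, and of lengths $48,56,64$ with minimum weight $12$ (cf.\ \cite{RS98}). The words of such a code which avoid $j$ given indices form a doubly even code on the other indices. Its dual is obtained from the original code by deleting those $j$ indices. So for $N=21$ and for $37\leq N\leq64$, there is a doubly even code of length $N$ whose dual has minimum weight at least $5$. Direct sums provide one for every $N\geq37$.

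By \eqref{vanish}, a unit eigenvector $x$ of such a code has $\ip{P_Sx}{x}=0$ for $1\leq|S|\leq4$. Taking $N=m+1$ gives a point of $C_L$ in $M_+$. Taking $N=m$ and $x\in E_+(P_0)$ gives one in $M_-$.

\medskip\noindent\textbf{(2) The case $k\geq4\delta(m)$.}
Write $\delta=\delta(m)$. There are at most two classes of irreducible systems, so one of them occurs at least $2\delta$ times in $\R^{2l}$. Let $v_1,\dots,v_{2\delta}$ be an orthonormal basis of this irreducible space, whose first $\delta$ members span its $E_+(P_0)$. Place $v_j$ in the $j$-th copy.

At $x=(v_1,\dots,v_{2\delta},0,\dots,0)/\sqrt{2\delta}$, the number $\ip{P_Sx}{x}$ is the normalized trace of $P_S$. It vanishes for $|S|=1,4$. So $x\in M_+$ and $q(x)=0$.

At $x=(v_1,\dots,v_\delta,0,\dots,0)/\sqrt\delta\in M_-$, we obtain instead the normalized traces on $E_+(P_0)$. If $m>4$, each $P_S$ with $S\subset\{1,\dots,m\}$ and $|S|=4$ anticommutes with some $P_aP_b$, $a,b\geq1$. So these traces vanish and $q(x)=0$. If $m\leq3$, then $q=0$ on $M_-$ by \eqref{qminus}.

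If $m=4$, then $q=\ip{P_0\cdots P_4x}{x}^2$ on $M_-$. This is identically $1$ in the definite case. Otherwise $P_0\cdots P_4$ has both eigenvalues on $E_+(P_0)$, so $q$ has a zero there. The proof of Theorem \ref{main} is complete.\qed

\end{document}
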